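\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\He}{\mathrm{He}}
\newcommand{\EE}{\mathbb E}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\title{\bf\Large Optimal Coverage Accuracy of Robust Empirical Likelihood for
Nonparametric Regression and Regression Discontinuity Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

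\begin{abstract}
Robust empirical likelihood gives bias-corrected confidence intervals for
nonparametric regression and regression discontinuity designs (RDD), and is
known to satisfy Wilks' theorem. This paper determines its coverage error and
shows how far that error can be reduced. Suppose that the regression function
has three derivatives and that the pilot bandwidth is of the same order as the
bandwidth $h$. We prove that a recently proposed modification of the ratio has
coverage error $O\{nh^7+(nh)^{-1}\}$, as conjectured. A closed-form
Bartlett-type correction lowers this to $O\{nh^7+(nh)^{-2}\}$, which is
$O(n^{-4/3})$ at $h\asymp n^{-1/3}$; the best earlier rate known to us is
$n^{-1}$. For every $k$ we then construct critical values with coverage error
$O\{nh^7+(nh)^{-k}\}$ and unchanged first-order length. We also show that no
confidence set that is first-order equivalent to the robust interval can improve
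on $nh^7$. Within this class, $nh^7$ is therefore the optimal rate for every
bandwidth $h=n^{-a}$ with $1/7<a<1$. The results are uniform in the underlying
distribution, cover sharp and fuzzy RDD, allow discrete outcomes, and need no
continuity of the design density or the conditional variance.
\end{abstract}

\section{Introduction}\label{sec:intro}

A confidence interval for a regression function at a point misses its nominal
level for two reasons. The estimator is biased, and with bandwidth $h$ only about
$nh$ of the $n$ observations carry weight, so the normal approximation is coarse.
Empirical likelihood \citep[EL;][]{Owen2001} is a natural remedy for the second
problem, since in parametric-rate problems it often admits a Bartlett correction
\citep{DHR1991}. In this paper we ask how much of the coverage error of
bias-corrected EL can be removed. We show that everything can be removed except a
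term proportional to the squared ratio of bias to standard error, and that the
order of this term cannot be improved.

Earlier work follows two lines. The first uses Wald intervals. The robust bias
correction of \citet{CCT2014} estimates the bias of a local linear smoother with
a pilot bandwidth $b$ and adjusts the standard error for this step.
\citet{CCF2018,CCF2020,CCF2022} developed its Edgeworth expansions. With three
derivatives and $b\asymp h$, the coverage error at a boundary point is
$O\{nh^7+h^3+(nh)^{-1}\}$. The best resulting rate is $n^{-3/4}$, which is
minimax among the Wald intervals with fixed critical values that they consider.

The second line uses EL. \citet{ChenQin2000} and \citet{Otsu2015} treated
regression and regression discontinuity designs (RDD) by undersmoothing.
\citet{MaYu2022} combined higher-order equivalent kernels with a partial Bartlett
correction and obtained coverage error $O(n^{-1})$ in RDD, assuming a design
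density as smooth as the regression function. This is the fastest rate we know
of. \citet{FGHQ2025} introduced robust EL, whose weights absorb the bias
correction. Their main theorems give a $\chi^2_1$ limit when
$h/b\to\kappa\in[0,1]$. They argue informally that the coverage error is
$O\{nh^7+h^2+(nh)^{-1}\}$, and they propose a modified ratio that they expect to
match the Wald rate. They leave open both its second-order analysis and the
possibility of a Bartlett-type correction.

We make three contributions. First, we replace the $\chi^2_1$ limit by uniform
coverage expansions, valid whenever $h/b$ is bounded (Theorem~\ref{th1}). The
$h^2$ term of the original ratio is really present, and the modified ratio
removes it. The modified ratio is not Bartlett correctable in general, but an
explicit two-term correction gives the rate $n^{-4/3}$ (Theorem~\ref{th2}).

Second, we calibrate either ratio to arbitrary order (Theorem~\ref{th3}).
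\citet{Withers1983} constructed intervals of arbitrarily high order for regular
functionals by iterated Cornish--Fisher corrections. In a smoothing problem such
corrections control the coverage of the smoothed parameter, and terms linear in
the unknown bias can remain. We choose the two critical values so that the
interval has the right level and is also locally unbiased at every order. The
bias then enters only through its square, and it never has to be estimated.

Third, we prove a matching lower bound (Theorem~\ref{th4}). It applies to every
confidence set that agrees with the robust interval to first order, and so to any
analytic or resampling refinement of it. All these results extend to sharp and
fuzzy RDD (Theorem~\ref{th5}). Our Edgeworth expansion needs the characteristic
function of the local moments to decay only near one direction. This avoids a
joint Cram\'er condition and admits binary outcomes.

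Section~\ref{sec:cov} defines the two ratios and gives their coverage expansions.
Section~\ref{sec:method} presents the corrections and the lower bound.
Section~\ref{sec:rdd} treats RDD, and Section~\ref{sec:disc} describes what
remains open. The appendix contains the proofs.

\section{Coverage error of robust EL}\label{sec:cov}

We recall the robust EL ratios in Section~\ref{sec:back} and expand their
coverage probabilities in Section~\ref{sec:exp}.

\subsection{Methodological background}\label{sec:back}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)$, where
$Y=m(X)+\varepsilon$, $E(\varepsilon\mid X)=0$ and
$\sigma^2(x)=E(\varepsilon^2\mid X=x)$. The target is $\theta=m(0)$. We put
$\cX=[-1,1]$ if $0$ is an interior point and $\cX=[0,1]$ if it is a boundary
point, and we use only observations in $\cX$. Write
\[
N=nh,\qquad \kappa=h/b,\qquad U_i=X_i/h,\qquad \br_p(u)=(1,u,\dots,u^p)^\T,
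\]
and let $\be_j$ be the $j$th unit vector. For a kernel $K$, define
\begin{gather*}
\wh\Gamma=\frac1N\sum_iK(U_i)\br_1(U_i)\br_1(U_i)^\T,\qquad
\wh\Lambda=\frac1N\sum_iK(U_i)\br_1(U_i)U_i^2,\\
\wh\Omega=\frac1N\sum_i\kappa K(\kappa U_i)\br_2(\kappa U_i)\br_2(\kappa U_i)^\T .
\end{gather*}
The Taylor-expansion-based robust weights of \citet{FGHQ2025}, normalized to sum
to one, are $\omega_i=\wh w(U_i)/N$, where
\begin{equation}\label{eq:w}
\wh w(u)=K(u)\,\be_1^\T\wh\Gamma^{-1}\br_1(u)
-\kappa^3(\be_1^\T\wh\Gamma^{-1}\wh\Lambda)\,K(\kappa u)\,
\be_3^\T\wh\Omega^{-1}\br_2(\kappa u).
\end{equation}
They satisfy $\sum_i\omega_iX_i=\sum_i\omega_iX_i^2=0$, and
$\wh\theta=\sum_i\omega_iY_i$ is the bias-corrected local linear estimator. The
pilot local quadratic fit is
\[
(\wh\beta_0,\wh\beta_1,\wh\beta_2)^\T
=\wh\Omega^{-1}\frac1N\sum_i\kappa K(\kappa U_i)\br_2(\kappa U_i)Y_i,
\qquad
\wh r(X_i)=\wh\beta_1\kappa U_i+\wh\beta_2(\kappa U_i)^2 .
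\]
For real numbers $Z_1,\dots,Z_n$, let $\mathrm{EL}(Z_i)$ be the minimum of
$-2\sum_i\log(np_i)$ over probability vectors with $\sum_ip_iZ_i=0$. The robust
ratio of \citet{FGHQ2025} and their modified ratio (``Version~2'') are
\[
l(\vartheta)=\mathrm{EL}\big(\omega_i\{Y_i-\vartheta\}\big),\qquad
\wt l(\vartheta)=\mathrm{EL}\big(\omega_i\{Y_i-\wh r(X_i)-\vartheta\}\big).
\]
Both vanish at $\wh\theta$. Statistics may be defined arbitrarily when a matrix
above is singular.

\subsection{Coverage expansions}\label{sec:exp}

In the following conditions, $\bar C$ and $\bar C_3,\bar C_4,\dots$ are fixed
constants.

\begin{condition}\label{c1}
On $\cX$, the density of $X$ and the function $\sigma^2$ take values in
$[1/\bar C,\bar C]$, and $E(|\varepsilon|^q\mid X=x)\le\bar C_q$ for all $q\ge3$.
\end{condition}

\begin{condition}\label{c2}
There is a quadratic polynomial $m^\circ$, with coefficients bounded by $\bar C$,
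such that $|m(x)-m^\circ(x)|\le\bar C|x|^3$ on $\cX$.
\end{condition}

\begin{condition}\label{c3}
The kernel is a bounded symmetric density supported on $[-1,1]$. The bandwidths
satisfy $b\to0$, $h\le\bar Cb$, $N\to\infty$ and
$\eta:=(nh^5b^2)^{1/2}\le\bar C$.
\end{condition}

\begin{condition}\label{c4}
One of the following holds.
\begin{itemize}
\item[{\rm(a)}] $K$ is Lipschitz on $\mathbb R$. There are a measure $\nu$ of mass
at least $1/\bar C$ and a measurable function $\Upsilon(x,y)$ that is
$\bar C$-Lipschitz in $x$, such that
$1/\bar C\le|\Upsilon(0,y)-m(0)|\le\bar C$ and
$P(Y\in\cdot\mid X=x)\ge\nu\{y:\Upsilon(x,y)\in\cdot\}$ for $x\in\cX$.
\item[{\rm(b)}] For $x\in\cX$, the conditional law of $\varepsilon$ dominates
$1/\bar C$ times Lebesgue measure on some interval of length $1/\bar C$ contained
in $[-\bar C,\bar C]$.
\item[{\rm(c)}] The procedure is applied to $Y_i+\zeta_i/\log N$ in place of
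$Y_i$, where the $\zeta_i$ are independent uniform variables on $[-1,1]$ that are
independent of the data.
\end{itemize}
\end{condition}

Each theorem uses only finitely many of the moments in Condition~\ref{c1}.
Condition~\ref{c2} holds when $m$ has three bounded derivatives.
Condition~\ref{c4} rules out lattice effects. Part (a) holds for binary outcomes
with the triangular or Epanechnikov kernel, on taking $\Upsilon\equiv1$. Part (b)
covers continuous outcomes with any kernel. Part (c) puts no restriction on the
data and inflates the variance by a factor $1+o(1)$; added noise has served the
same purpose in \citet{Lahiri1993} and \citet{ZhangXia2022}. Under (c), all
population quantities refer to the perturbed outcome.

Let $\cP$ be the class of distributions satisfying these conditions. All
$O(\cdot)$ terms below are uniform over $\cP$. Fix $\alpha\in(0,1)$, let $\Phi$
and $\phi$ be the standard normal distribution function and density, and put
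$z=\Phi^{-1}(1-\alpha/2)$.

The \emph{population counterpart} of a statistic is obtained by replacing each
average $N^{-1}\sum_i\psi(X_i,Y_i)$ in it by $h^{-1}E\psi(X,Y)$. Let $w$ be the
counterpart of $\wh w$, put $U=X/h$, and define
\begin{gather*}
v_0=h^{-1}E\{w^2(U)\sigma^2(X)\},\qquad
\Delta=(N/v_0)^{1/2}h^{-1}E[w(U)\{m(X)-m(0)\}],\\
\Xi=(hv_0)^{-1}E[w^2(U)\{m(X)-m(0)\}^2].
\end{gather*}
Thus $\Delta$ is the standardized bias. Lemma~\ref{lem:pop} shows that
$\Delta=O(\eta)$ and $\Xi=O(h^2)$.

Next write $\wh r(X_i)=\sum_jH_{ij}Y_j$, and let
\[
\wh e_i=Y_i-\wh r(X_i)-\wh\theta,\qquad
\wh V=\sum_i\omega_i^2\wh e_i^{\,2},\qquad
G_i=\sum_jH_{ij}\omega_j\wh e_j^{\,2}.
\]
Define
\begin{equation}\label{eq:AB}
\begin{aligned}
\wh B&=\frac1{\wh V^2}\sum_i\omega_i^2G_i^2,\\
\wh A&=\frac{\sum_i\omega_i^4\wh e_i^{\,4}}{2\wh V^2}
-\frac{(\sum_i\omega_i^3\wh e_i^{\,3})^2}{3\wh V^3}
+\frac1{\wh V}\sum_i\omega_i^2\Big(2H_{ii}\wh e_i^{\,2}-\sum_jH_{ij}^2\wh e_j^{\,2}\Big)
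-\frac2{\wh V^2}\sum_i\omega_i^3\wh e_i^{\,2}G_i+\wh B .
\end{aligned}
\end{equation}
The matrix $H$ has rank at most two, so the double sums factorize. Hence
$N\wh A$ and $N\wh B$ are smooth functions of finitely many averages. Denote
their population counterparts by $NA$ and $NB$; both are bounded.

\begin{theorem}\label{th1}
Suppose that Conditions {\rm\ref{c1}--\ref{c4}} hold, and let $s_n=\eta^2+N^{-1}$.
Then
\begin{itemize}
\item[{\rm(a)}] $P\{l(\theta)\le z^2\}=1-\alpha+z\phi(z)\,\Xi+O(s_n)$;
\item[{\rm(b)}] $P\{\wt l(\theta)\le z^2\}
=1-\alpha-z\phi(z)(\Delta^2+A-z^2B)+O(s_n^2+s_nb^3)$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $h\asymp b$. If the slope of $m$ at $0$ is bounded away from zero, then
$\Xi\asymp h^2$. For $n^{-1/3}\ll h\ll n^{-1/5}$ this is the leading term in (a),
and the original ratio over-covers. Part (b) gives the error
$O\{nh^7+(nh)^{-1}\}$ for the modified ratio, which proves the conjecture of
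\citet{FGHQ2025}. The $h^3$ term of the Wald expansion, a product of bias and
skewness, is absent. \citet{MaYu2022} found a leading error of the same simple
form for their statistic.
\end{remark}

\begin{remark}
The first two terms of $\wh A$ form the classical Bartlett factor
\citep{DHR1991,Chen1993}. The other terms, and $\wh B$, come from the pilot fit.
Rescaling $\wt l$ by a factor that does not depend on $\alpha$ cannot remove the
term $z^3\phi(z)B$. Since $G_i$ estimates the covariance of $\wh r(X_i)$ and
$\wh\theta$, this term does not vanish in general. For example, take a boundary
point, $h=b$, the uniform kernel, and a constant density and variance. The
covariance is then proportional to $30U_i^2-36U_i$, and $B\asymp N^{-1}$.
\end{remark}

\section{Methodology}\label{sec:method}

We give a closed-form correction in Section~\ref{sec:bart}, a correction of
arbitrary order in Section~\ref{sec:all}, and the lower bound in
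Section~\ref{sec:low}.

\subsection{A Bartlett-type correction}\label{sec:bart}

Theorem~\ref{th1}(b) suggests a polynomial adjustment of the critical value, as
in \citet{CF1991}. Define
\[
I_{\rm B}=\big\{\vartheta:\ \wt l(\vartheta)\le z^2(1+\wh A-z^2\wh B)\big\}.
\]
This needs no additional bandwidth and no resampling.

\begin{theorem}\label{th2}
Under Conditions {\rm\ref{c1}--\ref{c4}},
\[
P(\theta\in I_{\rm B})=1-\alpha-z\phi(z)\Delta^2+O(s_n^2+s_nb^3).
\]
If $h\asymp b$, the coverage error is $O\{nh^7+(nh)^{-2}\}$. It is $O(n^{-4/3})$
when $h\asymp n^{-1/3}$.
\end{theorem}

\subsection{Calibration to all orders}\label{sec:all}

Fix either of the two ratios, and let $R(\vartheta)$ be its square root, taken
with the sign of $\wh\theta-\vartheta$. From now on $\wh e_i$ means
$Y_i-\wh\theta$ when the ratio is $l$. A \emph{local monomial} is a function
\begin{equation}\label{eq:mono}
\psi(X,Y)=1\{X\in\cX\}\,K(U)^{j_1}\{\kappa K(\kappa U)\}^{j_2}
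U^{j_3}(\kappa U)^{j_4}Y^{j_5},
\end{equation}
where the exponents are nonnegative integers, $j_1+j_2\ge1$, and $j_3=0$ if
$j_1=0$. Products of local monomials are local monomials. Let $\wh M$ and $M$
collect the quantities $N^{-1}\sum_i\psi(X_i,Y_i)$ and $h^{-1}E\psi(X,Y)$. When
only finitely many entries matter, $\xi$ denotes the corresponding vector of
monomials.

The formulas of Section~\ref{sec:back} define functions $\Theta$ and $v_*$ with
$\wh\theta=\Theta(\wh M)$ and $N\sum_i\omega_i^2\wh e_i^{\,2}=v_*(\wh M)$. The
variance $v(M)=h^{-1}\mathrm{Var}\{\nabla\Theta(M)^\T\xi\}$ is also a function of
$M$. A \emph{coefficient} is a function of $h$, $\kappa$ and finitely many entries
of $M$ that is smooth wherever $\Gamma$ and $\Omega$ are invertible and $v$ and
$v_*$ are positive. We suppress the arguments $h$ and $\kappa$. Put
\[
\rho=N^{-1/2},\qquad \delta=N^{1/2}\{\theta-\Theta(M)\}=-v_0^{1/2}\Delta .
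\]
For a finite sum $c(M,\rho)=\sum_j\rho^jc_j(M)$ of coefficients with $c_0>0$,
define
\[
I(c)=\big\{\vartheta:\ -c(\wh M,-\rho)\le R(\vartheta)\le c(\wh M,\rho)\big\}.
\]
Terms with even $j$ widen this set, and terms with odd $j$ shift it.

\begin{proposition}\label{prop}
Under Conditions {\rm\ref{c1}--\ref{c4}}, for every $J\ge1$,
\[
P\{\theta\in I(c)\}=\sum_{j<J}\rho^j\,\Pi_j(\delta,M)+O(\rho^J).
\]
The functions $\Pi_j$ are smooth, do not depend on the unknown distribution, and
satisfy $\Pi_j(-\delta,M)=(-1)^j\Pi_j(\delta,M)$. With $x_0=c_0(v_*/v)^{1/2}$ and
$y=\delta/v^{1/2}$,
\begin{align*}
\Pi_0&=\Phi(x_0+y)-\Phi(-x_0+y),\\
\Pi_j&=c_j(v_*/v)^{1/2}\{\phi(x_0+y)+(-1)^j\phi(x_0-y)\}+\bar\Pi_j(\delta,M),
\qquad j\ge1,
\end{align*}
where $\bar\Pi_j$ is determined by the functions $c_0,\dots,c_{j-1}$.
\end{proposition}

The proof computes each $\Pi_j$ by finitely many Taylor expansions and Gaussian
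integrals. We now set $c_0=z(v/v_*)^{1/2}$ and, recursively,
\begin{equation}\label{eq:rec}
c_j=-\Big(\frac v{v_*}\Big)^{1/2}\frac{\bar\Pi_j(0,M)}{2\phi(z)}
\quad(j\text{ even}),\qquad
c_j=\frac v{v_*^{1/2}}\,\frac{\partial_\delta\bar\Pi_j(0,M)}{2z\phi(z)}
\quad(j\text{ odd}).
\end{equation}
The even steps correct the level, and the odd steps make the coverage stationary
in $\delta$ at zero. Let $I_k=I(c)$ with $c=\sum_{j=0}^{2k-2}\rho^jc_j$. This set
is computed from the data, the kernel and the bandwidths alone.

\begin{theorem}\label{th3}
Suppose that Conditions {\rm\ref{c1}--\ref{c4}} hold. For either ratio and every
integer $k\ge2$,
\[
P(\theta\in I_k)=1-\alpha-z\phi(z)\Delta^2+O(\eta^2s_n+N^{-k}).
\]
In particular, the coverage error is $O\{nh^5b^2+(nh)^{-k}\}$. With probability
$1-O(N^{-k})$, the set $I_k$ is an interval with endpoints
$\wh\theta\pm z(v_0/N)^{1/2}\{1+o(1)\}$.
\end{theorem}

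\begin{remark}
For $h\asymp b\asymp n^{-(k+1)/(k+7)}$ the coverage error is $O(n^{-6k/(k+7)})$.
A smaller bandwidth gives a longer interval, so the relevant question is how
small the error can be at a given $h$. We answer it next.
\end{remark}

\subsection{Optimality}\label{sec:low}

Some restriction on the competing sets is necessary. A set that equals
$\mathbb R$ with probability $1-\alpha$, and is empty otherwise, has no coverage
error. We require only first-order agreement with the robust interval at a single
distribution.

Let $P_0$ be the law under which $X$ is uniform on $\cX$ and $Y$ is an independent
standard normal variable. Let $\mathcal I$ be the class of sequences of possibly
randomized confidence sets $I$ such that
\[
P_0\Big[1\{0\in I\}\ne
1\Big\{|\wh\theta|\le z\big(\textstyle\sum_i\omega_i^2\big)^{1/2}\Big\}\Big]\to0 .
\]
This class contains all the EL sets above and the robust Wald interval. It also
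contains every modification that moves their endpoints by $o_P(N^{-1/2})$. As in
\citet{HallJing1995} and \citet{CCF2022}, we measure the worst-case error
\[
\mathrm{CE}(I)=\sup_{P\in\cP}|P(\theta\in I)-(1-\alpha)| .
\]

\begin{theorem}\label{th4}
Suppose that Condition {\rm\ref{c3}} holds. Suppose also that $\cP$ contains every
law with $X$ uniform on $\cX$, independent standard normal errors, and a smooth
$m$ with $m(0)=m'(0)=m''(0)=0$ and $|m'''|\le1$. Then there is $c>0$ such that
every sequence in $\mathcal I$ has $\mathrm{CE}(I)\ge c\,nh^7$ for all large $n$.
\end{theorem}

If $nh\ge n^\gamma$ and $k\ge6/\gamma$, then $N^{-k}\le n^{-6}\le nh^7$.
Theorems~\ref{th2}--\ref{th4} therefore give the following.

\begin{corollary}\label{cor}
Under the conditions of Theorems {\rm\ref{th3}} and {\rm\ref{th4}}, let
$h\asymp b$ and $nh\ge n^\gamma$ for some $\gamma>0$. Then the smallest possible
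order of $\mathrm{CE}(I)$ over $\mathcal I$ is $nh^7$. It is attained by $I_k$ for
every $k\ge6/\gamma$, and by $I_{\rm B}$ when $h\ge n^{-1/3}$.
\end{corollary}

\section{Regression discontinuity designs}\label{sec:rdd}

We adapt the construction to sharp and fuzzy RDD with cutoff $0$ in
Sections~\ref{sec:sharp} and~\ref{sec:fuzzy}, and state the results in
Section~\ref{sec:rddth}.

\subsection{Sharp RDD}\label{sec:sharp}

Let $\cX_+=[0,1]$, $\cX_-=[-1,0)$ and $\cX=[-1,1]$. The target $\tau_{\rm S}$ is
the jump of the regression function at $0$. It is convenient to replace $Y_i$ by
$-Y_i$ when $X_i<0$. Then $\theta=\tau_{\rm S}=m_+(0)+m_-(0)$, where $m_g(0)$ is
the limit from side $g\in\{+,-\}$.

On each side, compute the weights $\omega_i$, the estimator $\wh\mu_g$, the
residuals $\wh e_i$ and the ratio $l_g$ as in Section~\ref{sec:back}. Put
$\wh\theta=\wh\mu_++\wh\mu_-$. Each observation enters at most one of the two EL
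constraints, so the dual problem separates. The profile ratio of
\citet{FGHQ2025} is thus
\begin{equation}\label{eq:profile}
l(\vartheta)=\inf\{l_+(\mu_+)+l_-(\mu_-):\ \mu_++\mu_-=\vartheta\},
\end{equation}
where we let the nuisance parameter range over $\mathbb R$. The modified ratio
$\wt l$ is defined in the same way from $\wt l_+$ and $\wt l_-$.

For $X_i\in\cX_g$, write $\wh\mu_g+\wh r(X_i)=\sum_jL_{ij}Y_j$. Let $\wh V_g$ be
the part of $\wh V$ that comes from side $g$, and put $\pi_g=\wh V_g/\wh V$.
Define $\wh A$ and $\wh B$ by \eqref{eq:AB}, with sums over both sides and with
\begin{equation}\label{eq:H}
H_{ij}=L_{ij}-\pi_g\omega_j,\qquad X_i\in\cX_g .
\end{equation}
With only one side, this is the matrix of Section~\ref{sec:exp}. The expectations
in $v_0$, $\Delta$ and $\Xi$ are summed over the two sides. Local monomials now
carry a factor $1\{X\in\cX_g\}$, and coefficients need only be smooth where both
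sides contribute positively to $v_*$.

\subsection{Fuzzy RDD}\label{sec:fuzzy}

Let $T_i$ be the treatment indicator, and let $\tau_{\rm F}$ be the ratio of the
jumps of $E(Y\mid X)$ and $E(T\mid X)$ at $0$. Following the two-constraint form
of \citet{FGHQ2025}, we accept a value $\vartheta$ if the sharp RDD confidence set
for the outcome $Y_i-\vartheta T_i$ contains zero. The critical values are
computed from this same outcome. This is an Anderson--Rubin construction, as in
\citet{NoackRothe2024}.

\subsection{Asymptotic properties}\label{sec:rddth}

\begin{theorem}\label{th5}
Suppose that Conditions {\rm\ref{c1}} and {\rm\ref{c2}} hold on each side,
Condition {\rm\ref{c3}} holds, and Condition {\rm\ref{c4}} holds on at least one
side. Then Theorems {\rm\ref{th1}--\ref{th4}} and Corollary {\rm\ref{cor}} hold
for $\theta=\tau_{\rm S}$. If the conditions hold for $(X,Y-\tau_{\rm F}T)$, then
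the coverage expansions of Theorems {\rm\ref{th1}--\ref{th3}} hold for
$\tau_{\rm F}$, with the population quantities of that outcome.
\end{theorem}

The fuzzy statement needs no lower bound on the jump in the treatment
probability.

\section{Discussion}\label{sec:disc}

When the two bandwidths have the same order, the coverage error of robust EL can
be reduced to the order of the squared standardized bias, and no first-order
equivalent method does better. The explicit set $I_{\rm B}$ reaches this limit
for all $h\ge n^{-1/3}$, which includes the usual choices $h\asymp n^{-1/5}$ and
$h\asymp n^{-1/4}$.

Our results have several limits. They use more moments than the four needed for
the first-order theorems of \citet{FGHQ2025}, and we have not tried to minimize
the number. They do not cover the difference-based weights of that paper, which
are not functions of finitely many averages. The bandwidths are nonrandom. When
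$h/b\to0$, the upper bounds remain valid but exceed the lower bound of
Theorem~\ref{th4}. Finally, we have not studied finite-sample performance, and
for large $k$ the set $I_k$ depends on sample moments of high order.

\appendix
\section*{Appendix}

We treat regression and sharp RDD together. The index $g$ runs over the sides, of
which there is only one in regression. Thus $w=\sum_gw_g$, $\Theta=\sum_g\mu_g$
and $v_*=\sum_gv_{*g}$. This proves the sharp part of Theorem~\ref{th5} along with
Theorems~\ref{th1}--\ref{th4}. The fuzzy part follows because the outcome
$Y-\tau_{\rm F}T$ has jump zero. The letters $c$ and $C$ denote positive constants
that are uniform over $\cP$, and $n$ is always assumed large.

\section{Preliminary lemmas}

Every local monomial satisfies
\begin{equation}\label{eq:mom}
h^{-1}E|\psi(X,Y)|^q\le C,\qquad q=1,2,\dots,
\end{equation}
where $C$ depends on $\psi$ and $q$. Indeed, if $j_1\ge1$ then $\psi$ is supported
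on $|X|\le h$. If $j_1=0$, then it is supported on $|X|\le b$ and contains a
factor $\kappa=h/b$. Put
\[
S=\rho\sum_i(\xi_i-E\xi),\qquad\text{so that}\qquad \wh M=M+\rho S .
\]
By Rosenthal's inequality and \eqref{eq:mom}, all moments of $S$ are bounded. Also
$P(\max_i\|\xi_i\|>N^\epsilon)\le CN^{1-q\epsilon}$ for every $q$. Hence the event
\[
\cE=\{\|S\|\le N^\epsilon,\ \max_i\|\xi_i\|\le N^\epsilon\}
\]
has probability $1-O(N^{-L})$ for all $\epsilon>0$ and $L>0$. We always take
$\epsilon<1/20$, and we let $\xi\in\mathbb R^d$ contain all the monomials needed
at the order in question. Its covariance matrix may be singular.

\begin{lemma}\label{lem:pop}
Under Conditions {\rm\ref{c1}--\ref{c3}}, the following hold.
\begin{itemize}
\item[{\rm(i)}] $|w_g(u)|\le C(1+|u|)^{-3}$ and $h^{-1}Ew_g(U)=1$. For some $C_1$,
$|w_g|\ge c$ on a subset of $[-C_1,C_1]$ of measure at least $c$.
\item[{\rm(ii)}] $\delta=O(\eta)$ and $\Xi=O(h^2)$.
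\item[{\rm(iii)}] $\nabla\Theta(M)^\T\xi=w(U)\varepsilon+d_0(X)$ for a function
$d_0$ with $\sup|d_0|=O(h^2b)$, and $v=v_0+O(h^4b^2)$.
\item[{\rm(iv)}] $v_*=v_0+O(h^2b^4)$ for $\wt l$, and $v_*=v_0(1+\Xi)+O(h^2b)$
for $l$.
\end{itemize}
Moreover, $v_0$, $v$, $v_{*g}$ and the eigenvalues of $\Gamma_g$ and $\Omega_g$
lie in $[c,C]$. So every coefficient has bounded derivatives near $M$.
\end{lemma}

\begin{proof}
The eigenvalue bounds follow from the bounds on the density. Write
$w_g=w_{g1}+w_{g2}$ according to the two terms of \eqref{eq:w}. Then
$|w_{g1}(u)|\le C1\{|u|\le1\}$ and $|w_{g2}(u)|\le C\kappa^31\{\kappa|u|\le1\}$,
which gives the bound in (i). The identity $h^{-1}Ew_g(U)=1$ follows from
\eqref{eq:w}, and together they give the rest of (i). The bounds on $v_0$ and
$\Xi$ follow from (i), since $|m(x)-m_g(0)|\le C|x|$. Each $v_{*g}$ is at least
$h^{-1}E(w_g^2\sigma^2)\ge c$.

Fix a side. Let $\beta$ be the population pilot fit, and let $(\mu,\mu')$ be the
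population local linear coefficients of $Y-\beta_2(\kappa U)^2$, so that
$\mu=\mu_g(M)$. Differentiating the two sets of normal equations gives
\[
\nabla\mu_g(M)^\T\xi=w_{g1}(U)\{Y-\mu-\mu'U-\beta_2(\kappa U)^2\}
+w_{g2}(U)\{Y-\beta^\T\br_2(\kappa U)\}.
\]
Subtracting a quadratic in $X$ from $Y$ leaves unchanged the two braces, the bias
$\mu-m_g(0)$, and the residual of $\wt l$. To bound these we may therefore take
$m^\circ=0$. Then $\beta=O(b^3)$, and $\mu$ and $\mu'$ are
$O(h^3+\kappa^2b^3)=O(h^2b)$. This proves (ii).

It also shows that $d_0=O(h^2b)1\{|U|\le1\}+O(h^3)1\{\kappa|U|\le1\}$. Hence
$h^{-1}Ed_0^2=O(h^4b^2)$, and (iii) follows because $E(\varepsilon\mid X)=0$.

On the support of $w_g$, the population residual
$Y-\mu-\beta_1\kappa U-\beta_2(\kappa U)^2$ of $\wt l$ has conditional mean
$O\{hb^2(1+|U|)\}$. The residual $Y-\mu$ of $l$ has conditional mean
$m(X)-m_g(0)+O(h^2b)$. With (i), these two facts give (iv).
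\end{proof}

\begin{lemma}\label{lem:root}
Assume Conditions {\rm\ref{c1}--\ref{c3}}, and put $t=\wh\theta-\vartheta$. There
are coefficients $R_1=v_*^{-1/2},R_2,\dots$ such that, for each $J$, the following
hold on $\cE$. For all $t$, $R(\vartheta)^2\ge c\min(Nt^2,N^{1/5})$. For
$|t|\le N^{-9/20}$, $R$ is increasing in $t$ and
\[
R(\vartheta)=N^{1/2}\Big\{\sum_{j=1}^JR_j(\wh M)t^j+O(|t|^{J+1})\Big\}.
\]
\end{lemma}

\begin{proof}
Let $t_g=\wh\mu_g-\mu_g$, and on side $g$ put $Z_i=\wh w(U_i)(\wh e_i+t_g)$. Then
$N^{-1}\sum Z_i=t_g$. By duality \citep[Chapter~3]{Owen2001}, the ratio on side
$g$ equals $2N\sup_\lambda\ell(\lambda,t_g)$, where
$\ell(\lambda,t_g)=N^{-1}\sum\log(1+\lambda Z_i)$. On $\cE$,
\[
|Z_i|\le C\{K(U_i)+\kappa K(\kappa U_i)\}(1+Y_i^2)(1+|t_g|)
\le CN^\epsilon(1+|t_g|).
\]
The first bound also gives $N^{-1}\sum|Z_i|^q\le C(1+|t_g|)^q$ for each of the
finitely many $q$ that we need.

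Suppose first that $|t_g|\ge N^{-2/5}$. Take
$\lambda=c\,\mathrm{sgn}(t_g)N^{-2/5}/(1+|t_g|)$ with $c$ small, and use
$\log(1+x)\ge x-x^2$ for $|x|\le1/2$. This shows that the ratio on side $g$ is at
least $cN^{1/5}$.

For $|\lambda|\le N^{-1/3}$ and $|t_g|\le1$, we have $|\lambda Z_i|\le1/2$. So the
derivatives of $\ell$ up to any fixed order are bounded on this region. At the
origin they are coefficients evaluated at $\wh M$, and
$\ell=\lambda t_g-\lambda^2v_{*g}(\wh M)/2$ up to terms of third order. By the
implicit function theorem, for $|t_g|\le N^{-2/5}$ there is a smooth stationary
point $\lambda=t_g/v_{*g}(\wh M)+O(t_g^2)$. It is the global maximizer by
concavity. Hence $N^{-1}$ times the ratio on side $g$ equals
$t_g^2/v_{*g}(\wh M)+O(|t_g|^3)$. This function has bounded derivatives, and its
Taylor coefficients are coefficients evaluated at $\wh M$. The lower bound in the
lemma now follows, because some $|t_g|$ is at least $|t|/2$.

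Let $|t|\le N^{-9/20}$. The infimum in \eqref{eq:profile} is then $O(N^{1/10})$,
so it is attained where all $|t_g|<N^{-2/5}$. There the objective is strictly
convex. A second application of the implicit function theorem gives
$R^2=Nt^2\chi(t)$, where $\chi(0)=1/v_*(\wh M)$ and $\chi$ has bounded derivatives
and Taylor coefficients of the same kind. Expanding $t\chi(t)^{1/2}$ completes the
proof.
\end{proof}

The next lemma replaces Cram\'er's condition. Partial Cram\'er conditions go back
to \citet{BaiRao1991}. The use of observations outside the kernel window is an
idea of \citet{CCF2022}. Put $a=v_*^{-1/2}\nabla\Theta(M)$.

\begin{lemma}\label{lem:cone}
Assume Conditions {\rm\ref{c1}--\ref{c4}}. If $|\tau|\ge N^\epsilon$ and
$\|a^*\|\le N^{-\epsilon/2}$, then
\[
\big|E\exp\{\ii\tau(a+a^*)^\T S\}\big|\le\exp(-cN^{2\epsilon}/\log^2N).
\]
\end{lemma}

\begin{proof}
Put $W=(a+a^*)^\T\xi$ and $s=\rho\tau$, and let $W'$ be an independent copy of
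$W$. Since $P(W=0)\ge1/2$,
\[
1-|Ee^{\ii sW}|^2=E[1-\cos\{s(W-W')\}]\ge E(1-\cos sW).
\]
The modulus in the lemma is $|Ee^{\ii sW}|^n$. It is therefore enough to show that
\begin{equation}\label{eq:cos}
h^{-1}E(1-\cos sW)\ge c\min(1,s^2/\log^2N).
\end{equation}

We use one elementary bound. Let $\varphi$ be a function on an interval, with
Lipschitz constant at most $C\ell_0$ and oscillation at least $c\ell_0$. Its range
contains an interval $D_0$ of length $c\ell_0$. By the change of variables
formula,
\begin{equation}\label{eq:osc}
\int\{1-\cos s\varphi(u)\}\,du\ge\frac1{C\ell_0}\int_{D_0}(1-\cos sy)\,dy
\ge c'\min(1,s^2\ell_0^2).
\end{equation}

Let $g$ be a side on which Condition~\ref{c4} holds. In case (a), fix $y$, and let
$\varphi(u)$ be the value of $W$ at $X=hu$ and $Y=\Upsilon(hu,y)$. Here $u$ ranges
over $|u|\le C_2$ with $hu\in\cX_g$. This function has a bounded Lipschitz
constant. By Lemma~\ref{lem:pop}(iii), uniformly in $u$ and $y$,
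\[
\varphi(u)=v_*^{-1/2}w_g(u)\{\Upsilon(0,y)-m_g(0)\}+o(1).
\]
By Lemma~\ref{lem:pop}(i), $|w_g|\ge c$ somewhere in $[-C_1,C_1]$, and
$|w_g|\le c/2$ at $|u|=C_2$ if $C_2$ is large. So $\varphi$ has oscillation
bounded below. Apply \eqref{eq:osc} with $\ell_0=1$ and integrate against $\nu$ to
obtain \eqref{eq:cos}.

In cases (b) and (c), fix $X=hu$ with $|u|\le C_1$ and $|w_g(u)|\ge c$. Such $X$
have probability at least $ch$. For bounded $Y$, we have
$\partial W/\partial Y=v_*^{-1/2}w_g(u)+o(1)$. In case (b), apply \eqref{eq:osc}
in the variable $\varepsilon$ with $\ell_0=1$. In case (c), fix also the
unperturbed error in a bounded set of conditional probability at least $1/2$, and
apply \eqref{eq:osc} in the variable $\zeta$ with $\ell_0=1/\log N$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $F=a_0+a^\T S+\sum_{j=1}^J\rho^jP_j(S)$, where $a_0$ is bounded and the $P_j$
are real polynomials with bounded degrees and coefficients. Under Conditions
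{\rm\ref{c1}--\ref{c3}}, for $|\tau|\le N^\epsilon$,
\begin{equation}\label{eq:chf}
Ee^{\ii\tau F}=e^{\ii\tau a_0-\tau^2v/(2v_*)}
\Big\{1+\sum_{j=1}^J\rho^jp_j(\ii\tau)\Big\}+O\{\rho^{J+1}(1+|\tau|)^C\}.
\end{equation}
Here $p_j$ is a polynomial with $p_j(0)=0$. Its coefficients are polynomials in
$h$, $M$, $a$ and the coefficients of $P_1,\dots,P_j$. Let
$\Psi=\sum_{j\le J}\rho^j\Psi_j$ be the function with $\Psi(-\infty)=0$ whose
Fourier--Stieltjes transform is the main term in \eqref{eq:chf}. If Condition
{\rm\ref{c4}} also holds, then $\sup_x|P(F\le x)-\Psi(x)|=O(\rho^J)$.
\end{lemma}

\begin{proof}
Let $\mathcal K(s)=h^{-1}\log E\exp\{\ii s^\T(\xi-E\xi)\}$ for $\|s\|\le1$. By
\eqref{eq:mom}, the expectation is $1+O(h)$ and each of its derivatives is $O(h)$.
So $\mathcal K$ has bounded derivatives of each order. Its Taylor coefficients at
$0$ are polynomials in $h$ and $M$. For $\rho\|t\|\le1$,
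\begin{equation}\label{eq:K}
Ee^{\ii t^\T S}=\exp\{\rho^{-2}\mathcal K(\rho t)\},\qquad
\rho^{-2}\mathcal K(\rho t)=\int_0^1(1-x)\,t^\T\nabla^2\mathcal K(x\rho t)\,t\,dx .
\end{equation}
Regard $\rho$ as a free variable in \eqref{eq:K}, with $\mathcal K$ fixed. Since
$\mathrm{Re}\,\mathcal K\le0$, every derivative of the exponential in $(\rho,t)$
is bounded by a polynomial in $\|t\|$. For a polynomial $Q$, the expectation
$E\{Q(S)e^{\ii t^\T S}\}$ is obtained by applying $Q(-\ii\nabla_t)$ to
\eqref{eq:K}. It therefore has a Taylor expansion in $\rho$ with a remainder that
is polynomially bounded in $t$. Now expand
$\exp\{\ii\tau\sum_j\rho^jP_j(S)\}$ in powers of $\rho$, use the bounded moments
of $S$, and set $t=\tau a$. This gives \eqref{eq:chf}, with an exponent $C$ that
does not depend on $\epsilon$.

Esseen's inequality \citep[Chapter~V, Theorem~2]{Petrov1975} states that, with
$\wh\Psi$ the transform of $\Psi$,
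\[
\sup_x|P(F\le x)-\Psi(x)|\le
C\int_{|\tau|\le N^J}\frac{|Ee^{\ii\tau F}-\wh\Psi(\tau)|}{|\tau|}\,d\tau
+CN^{-J}\sup|\Psi'| .
\]
The integrand is bounded, so the range $|\tau|\le N^{-J}$ contributes $O(N^{-J})$.
By \eqref{eq:chf}, the range $N^{-J}\le|\tau|\le N^\epsilon$ contributes
$O(\rho^{J+1}N^{C\epsilon}\log N)$, which is $O(\rho^J)$ for small $\epsilon$. On
the remaining range $\wh\Psi$ is exponentially small. It remains to prove that
$Ee^{\ii\tau F}=O(N^{-L})$ for every $L$, uniformly in
$N^\epsilon\le|\tau|\le N^J$.

Let $F_1(s)=\sum_{j\ge1}\rho^jP_j(s)$. For small $\epsilon$, all derivatives of
$F_1$ are $O(N^{-1/3})$ on $\|s\|\le2N^\epsilon$. Let $\chi_0$ be a smooth function
that equals one on the unit ball and vanishes outside the ball of radius two. Put
$q_\tau(s)=e^{\ii\tau F_1(s)}\chi_0(s/N^\epsilon)$. By Fourier inversion,
\[
Ee^{\ii\tau F}=\frac{e^{\ii\tau a_0}}{(2\pi)^d}
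\int\wh q_\tau(t)\,Ee^{\ii(\tau a+t)^\T S}\,dt+O(N^{-L}).
\]
Integration by parts gives, for every integer $p\ge0$,
\[
|\wh q_\tau(t)|\le C_pN^{d\epsilon}\{(1+|\tau|N^{-1/3})/\|t\|\}^p .
\]
Let $t_0=|\tau|N^{-\epsilon/2}$. On $\|t\|\le t_0$, take $p=0$ and apply
Lemma~\ref{lem:cone}; this part of the integral is $O(N^{-L})$. Since
$(1+|\tau|N^{-1/3})/t_0\le2N^{-\epsilon/2}$, the part with $\|t\|>t_0$ is
$O(N^{d\epsilon+dJ-p\epsilon/2})$ for $p>d$. This is $O(N^{-L})$ for large $p$.
\end{proof}

\section{Proofs of Proposition~\ref{prop} and Theorem~\ref{th3}}

\subsection{Proof of Proposition~\ref{prop}}

Put $F^+=R(\theta)-c(\wh M,\rho)$ and $F^-=R(\theta)+c(\wh M,-\rho)$. On $\cE$ we
have $F^+<F^-$, and so
\[
P\{\theta\in I(c)\}=P(F^+\le0)-P(F^-<0)+O(\rho^J).
\]
On $\cE$, the difference $\wh\theta-\theta=\Theta(M+\rho S)-\Theta(M)-\rho\delta$
is $O(\rho N^\epsilon)$, so Lemma~\ref{lem:root} applies. Consider the formal
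series
\begin{equation}\label{eq:F}
\rho^{-1}\sum_{j\ge1}R_j(M+\rho S)\{\Theta(M+\rho S)-\Theta(M)-\rho\delta\}^j
\mp c(M+\rho S,\pm\rho).
\end{equation}
By Taylor's theorem, $F^\pm$ differs on $\cE$ from the terms of \eqref{eq:F}
through $\rho^J$ by $O(\rho^{J+1}N^{C\epsilon})$. This is $O(\rho^J)$ for small
$\epsilon$. The term of order zero is $a^\T S-\delta v_*^{-1/2}\mp c_0$. The other
terms are polynomials in $(S,\delta)$ whose coefficients are smooth in $M$.

Lemma~\ref{lem:edge} gives Edgeworth series $\Psi^\pm$ for these truncations. They
have bounded derivatives, so the truncation error changes the probabilities by
$O(\rho^J)$. This proves the expansion, with $\Pi_j=\Psi^+_j(0)-\Psi^-_j(0)$, and
also the formula for $\Pi_0$.

For $j\ge1$, the function $c_j$ first enters \eqref{eq:F} at order $\rho^j$, as
the constant $\mp(\pm1)^jc_j(M)$. At that order its only effect is to translate
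the Gaussian leading term. This gives the formula for $\Pi_j$.

Finally, the substitution $(\rho,S,\delta)\to(-\rho,-S,-\delta)$ turns the series
for $F^+$ into that for $-F^-$, and conversely. By \eqref{eq:K}, changing the sign
of $\rho$ in the formal law of $S$ is the same as changing the sign of $S$. Hence
$\Psi^\pm(0;-\rho,-\delta)=1-\Psi^\mp(0;\rho,\delta)$ as formal series in $\rho$.
So $\sum_j\rho^j\Pi_j(\delta,M)$ is unchanged when $(\rho,\delta)$ changes sign,
which is the parity statement. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th3}}

By induction, the $c_j$ in \eqref{eq:rec} are coefficients. The choice of $c_0$
gives $x_0=z$. By Lemma~\ref{lem:pop} and $h^4b^2=\eta^2/N$,
\[
\Pi_0=1-\alpha-z\phi(z)\delta^2/v+O(\delta^4)
=1-\alpha-z\phi(z)\Delta^2+O(\eta^2s_n).
\]
Let $1\le j\le2k-2$. If $j$ is even, \eqref{eq:rec} gives $\Pi_j(0,M)=0$, so
$\Pi_j=O(\eta^2)$ by parity. If $j$ is odd, it gives
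$\partial_\delta\Pi_j(0,M)=0$, so $\Pi_j=O(\eta^3)$ by parity. Also
$\Pi_{2k-1}=O(\eta)$, because this function is odd. Proposition~\ref{prop} with
$J=2k$ now bounds the remaining terms by
\[
C(\rho^2\eta^2+\rho\eta^3+\rho^{2k-1}\eta+\rho^{2k})\le C(\eta^2s_n+N^{-k}).
\]
The claim about the endpoints follows from Lemma~\ref{lem:root}, since
$c_0v_*^{1/2}=zv^{1/2}$ and $v=v_0+o(1)$. \hfill$\Box$

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}

Write $\wh A=\rho^2\mathsf A(\wh M)$ and $\wh B=\rho^2\mathsf B(\wh M)$, where
$\mathsf A$ and $\mathsf B$ are coefficients. Let $P^\circ$ be the law of
$(X,m^\circ(X)+\varepsilon)$, and let $M^\circ$ be its moment vector.
Condition~\ref{c2} gives $\|M-M^\circ\|=O(b^3)$. For the ratio $\wt l$, we have
$v=v_*=v_0$ at $M^\circ$.

\subsection{The second-order coefficients}

\begin{lemma}\label{lem:coef}
For the ratio $\wt l$ and the constant critical value $c\equiv z$,
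\[
\partial_\delta\Pi_1(0,M^\circ)=0,\qquad
\Pi_2(0,M^\circ)=-z\phi(z)\{\mathsf A(M^\circ)-z^2\mathsf B(M^\circ)\}.
\]
\end{lemma}

\begin{proof}
These are identities in $(M^\circ,h,\kappa)$. We may therefore hold $P^\circ$, $h$
and $b$ fixed, together with the noise level under Condition~\ref{c4}(c), and let
$n\to\infty$. Then $\Theta(M^\circ)=\theta$. Let $R=R(\theta+\rho\delta)$ for a
fixed $\delta$. Lemma~\ref{lem:root} and \eqref{eq:chf} use only the moment and
eigenvalue bounds, so they remain valid. If $\Psi_j$ are the Edgeworth terms of
$R$, then $\Pi_j=\Psi_j(z)-\Psi_j(-z)$. This quantity is determined by the
integrals $\int f\,d\Psi_j$ with $f(x)=\cos\tau x$. So it suffices to expand
$Ef(R)$ for such $f$. Note that $f(R)$ is a Lipschitz function of $R^2$.

We write $O^*(\rho^j)$ for a term that is $O(\rho^jN^{C\epsilon})$ outside an
event of probability $o(\rho^2)$, where $\epsilon$ is arbitrarily small.

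\medskip\noindent\emph{Step 1: profiling.} Put
$p_{jg}(t_g)=\sum_{X_i\in\cX_g}\omega_i^j(\wh e_i+t_g)^j$. For $t_g=O^*(\rho)$,
maximizing the quartic Taylor polynomial of the dual function gives
$\wt l_g=\mathcal L\{t_g;p_{2g}(t_g),p_{3g}(t_g),p_{4g}(t_g)\}+O^*(\rho^3)$, where
\[
\mathcal L(t;p_2,p_3,p_4)=\frac{t^2}{p_2}+\frac{2t^3p_3}{3p_2^3}
+t^4\Big(\frac{p_3^2}{p_2^5}-\frac{p_4}{2p_2^4}\Big).
\]
Under $P^\circ$ we have $\sum_{X_i\in\cX_g}\omega_i^2\wh e_i=O^*(\rho^3)$. Hence
$p_{2g}(t_g)=\wh V_g\{1+O^*(\rho^2)\}$ and $p_{3g}(t_g)=p_{3g}+O^*(\rho^5)$, where
$p_{3g}=p_{3g}(0)$. So $\wt l_g$ equals
$t_g^2/\wh V_g+\frac23t_g^3p_{3g}/\wh V_g^3$ plus a polynomial in $t_g/\rho$ with
coefficients $O^*(\rho^2)$, up to $O^*(\rho^3)$.

Subject to $\sum_gt_g=t$, the minimizer is $t_g=\pi_gt+O^*(\rho^2)$. Completing
the square shows that the minimum is the value at $t_g=\pi_gt$ minus
\[
t^4\Big\{\sum_g\frac{p_{3g}^2}{\wh V_g\wh V^4}
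-\frac{(\sum_gp_{3g})^2}{\wh V^5}\Big\}+O^*(\rho^3).
\]
The first sum cancels $\sum_g(\pi_gt)^4p_{3g}^2/\wh V_g^5$. Collecting the other
terms gives
\begin{equation}\label{eq:pool}
R^2=\mathcal L(t;\wt p_2,\wt p_3,\wt p_4)+O^*(\rho^3),\qquad
\wt p_j=\sum_gp_{jg}(\pi_gt),\qquad t=\sum_i\omega_i\varepsilon_i-\rho\delta .
\end{equation}

\medskip\noindent\emph{Step 2: conditioning on the design.} We condition on
$X_1,\dots,X_n$. We discard designs, of total probability $o(\rho^2)$, for which
one of the relevant averages is farther than $\rho N^\epsilon$ from its mean. Put
$\sigma_i^2=\sigma^2(X_i)$, $V=\sum\omega_i^2\sigma_i^2$,
$\bar\omega_i=\omega_i/V^{1/2}$ and $Z_i=\bar\omega_i\varepsilon_i$. With $E_X$
denoting conditional expectation, define
\begin{gather*}
\gamma_3=\sum E_XZ_i^3,\qquad\gamma_4=\sum E_XZ_i^4,\qquad
\gamma_{22}=\sum(E_XZ_i^2)^2,\\
T=\sum Z_i,\qquad Q_2=\sum Z_i^2-1,\qquad Q_3=\sum Z_i^3-\gamma_3 .
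\end{gather*}
Then $\gamma_3$ and $Q_2$ are of order $\rho$, while $\gamma_4$, $\gamma_{22}$ and
$Q_3$ are of order $\rho^2$.

Let $\EE$ denote expectation when $T$ is standard normal, and let $\He_j$ be the
$j$th Hermite polynomial evaluated at $T$. Let $F$ be a polynomial in $T$ times
$e^{\ii\tau T}$. Differentiating the conditional characteristic function of
$(T,Q_2,Q_3)$ gives, up to $O(\rho^3)$,
\begin{equation}\label{eq:rules}
\begin{aligned}
E_XF&=\EE F\{1+\tfrac16\gamma_3\He_3+\tfrac1{24}(\gamma_4-3\gamma_{22})\He_4
+\tfrac1{72}\gamma_3^2\He_6\},\\
E_XFQ_2&=\EE F\{\gamma_3\He_1+\tfrac12(\gamma_4-\gamma_{22})\He_2
+\tfrac16\gamma_3^2\He_4\},\\
E_XFQ_2^2&=\EE F\{\gamma_4-\gamma_{22}+\gamma_3^2\He_2\},\qquad
E_XFQ_3=\gamma_4\,\EE F\He_1 .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: the term of order $\rho$.} Put
$y_X=\rho\delta/V^{1/2}$ and $x=T-y_X$. By \eqref{eq:pool},
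$R^2=(x+\frac13\gamma_3x^2-\frac12xQ_2)^2+O^*(\rho^2)$. By \eqref{eq:rules},
\[
E_Xf(R)=\EE f(x)+\gamma_3\,\EE\big[f'(x)
\{\tfrac16(T^2-1)+\tfrac13x^2-\tfrac12xT\}\big]+o(\rho).
\]
The expression in braces equals $-\frac16(1+xy_X-y_X^2)$. The variable $y_X$ is a
smooth function of design averages, and its limit is $y=\delta/v_0^{1/2}$. Its
linear fluctuation has mean zero, so averaging $\EE f(x)$ over the design
contributes nothing of order $\rho$. Hence $\Pi_1(\delta,M^\circ)$ is a constant
multiple of
\[
(1+zy-y^2)\phi(z+y)-(1-zy-y^2)\phi(-z+y).
\]
Each of these two terms has zero derivative at $y=0$. This proves the first
identity.

\medskip\noindent\emph{Step 4: the term of order $\rho^2$.} Let $\delta=0$. By
\eqref{eq:H}, $\wh e_i+\pi_gt=\varepsilon_i-d_i$, where
$d_i=\sum_jH_{ij}\varepsilon_j=O^*(\rho)$. In $H$ we may replace $\pi_g$ by its
version with $\sigma_i^2$ in place of $\wh e_i^{\,2}$, since this changes $d_i$ by
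only $O^*(\rho^2)$. Then $H$ depends only on the design. Expanding
\eqref{eq:pool} gives $R^2=(T+R'+R''+D)^2+O^*(\rho^3)$, where
\begin{align*}
R'&=\tfrac13\gamma_3T^2-\tfrac12TQ_2,\\
R''&=\tfrac38TQ_2^2+\tfrac13T^2Q_3-\tfrac56\gamma_3T^2Q_2
+(\tfrac49\gamma_3^2-\tfrac14\gamma_4)T^3,\\
D&=T\sum\bar\omega_i^2(\varepsilon_id_i-\tfrac12d_i^2)
-T^2\sum\bar\omega_i^3\sigma_i^2d_i .
\end{align*}
Therefore
\[
E_Xf(R)=E_X\{f(T)+f'(T)(R'+R''+D)+\tfrac12f''(T)R'^2\}+o(\rho^2).
\]

We first treat the terms without $D$, as in \citet{DHR1991}. Apply
\eqref{eq:rules} and the identity $\EE F'=\EE TF$. The term linear in $\gamma_3$
is $-\frac16\gamma_3\EE f'(T)$, which vanishes because $f$ is even. The terms in
$\gamma_4$, $\gamma_{22}$ and $\gamma_3^2$ have the form $\EE\{f'(T)p(T)\}$, with
$p$ respectively equal to
\begin{align*}
&\tfrac1{24}\He_3-\tfrac14T\He_2+\tfrac38T+\tfrac13T^3-\tfrac14T^3
+\tfrac18(T^3-2T)=\tfrac14T,\\
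&-\tfrac18\He_3+\tfrac14T\He_2-\tfrac38T-\tfrac18(T^3-2T)=0,\\
&\tfrac1{72}\He_5+\tfrac1{18}T^2\He_3-\tfrac1{12}T\He_4+\tfrac38T\He_2
-\tfrac7{18}T^3+\tfrac1{72}(T^5-13T^3+18T)=-\tfrac16T .
\end{align*}
Together they contribute
$\frac12(\frac12\gamma_4-\frac13\gamma_3^2)\EE\{Tf'(T)\}$.

Since $H$ has bounded rank, $D/\rho^2$ is a cubic polynomial in a fixed number of
linear forms in the $\varepsilon_i$, each with coefficients $O(\rho)$. By
Lindeberg replacement, we may compute $E_X\{f'(T)D\}$ as if the errors were
Gaussian with variances $\sigma_i^2$, at a cost $O(\rho^3)$. Put
$\bar G_i=\sum_jH_{ij}\bar\omega_j\sigma_j^2$. For Gaussian errors,
\begin{gather*}
E_X(d_i\mid T)=\bar G_iT,\qquad
E_X(d_i^2\mid T)=\sum_jH_{ij}^2\sigma_j^2+(T^2-1)\bar G_i^2,\\
E_X(\varepsilon_id_i\mid T)=H_{ii}\sigma_i^2+(T^2-1)\bar\omega_i\sigma_i^2\bar G_i .
\end{gather*}
It follows that
\[
E_X(D\mid T)=\frac T2\sum_i\bar\omega_i^2\Big\{2H_{ii}\sigma_i^2
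-\sum_jH_{ij}^2\sigma_j^2-2\bar\omega_i\sigma_i^2\bar G_i+(1-T^2)\bar G_i^2\Big\}.
\]

Adding the two contributions, we obtain
\[
E_Xf(R)=\EE f(T)+\tfrac12\EE\{f'(T)\,T(A_X-B_XT^2)\}+o(\rho^2).
\]
Here $A_X$ and $B_X$ are given by \eqref{eq:AB} with $E_X\varepsilon_i^j$ in place
of $\wh e_i^{\,j}$. On the retained designs, $NA_X$ and $NB_X$ converge uniformly
to $\mathsf A(M^\circ)$ and $\mathsf B(M^\circ)$. Since
$\int f\,d\Psi_2=-\int f'\Psi_2$, the odd part of $\Psi_2(x)$ is
$-\frac12x(\mathsf A-\mathsf Bx^2)\phi(x)$. This proves the second identity.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Apply Proposition~\ref{prop} with $c\equiv z$. We use repeatedly that
$h^2b=\rho\eta\le s_n$.

For (a), take $J=2$. By Lemma~\ref{lem:pop} and $\Xi^2=O(h^4)=O(s_n)$,
\[
\Pi_0=2\Phi\{z(1+\Xi)^{1/2}\}-1+O(s_n)=1-\alpha+z\phi(z)\Xi+O(s_n).
\]
By parity, $\rho\Pi_1=O(\rho\eta)=O(s_n)$. This proves (a).

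For (b), take $J=4$. Lemmas~\ref{lem:pop} and~\ref{lem:coef}, parity, and
$\|M-M^\circ\|=O(b^3)$ give
\begin{align*}
\Pi_0&=1-\alpha-z\phi(z)\Delta^2+O(\eta^4+h^2b^4),&
\Pi_1&=O(\eta b^3+\eta^3),\\
\Pi_2&=-z\phi(z)\{\mathsf A(M)-z^2\mathsf B(M)\}+O(b^3+\eta^2),&
\Pi_3&=O(\eta).
\end{align*}
Since $h^2b^4\le s_nb^3$, the error terms sum to $O(s_n^2+s_nb^3)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th2}}

On $\cE$, the critical value of $I_{\rm B}$ for $|R|$ is
$z+\rho^2c_2(\wh M)+O(\rho^4)$, where
$c_2=\frac z2(\mathsf A-z^2\mathsf B)$. So $I_{\rm B}$ lies between the two sets
$I(c)$ with $c=z+\rho^2c_2\pm C\rho^4$. Compared with $c\equiv z$, these have the
same $\Pi_0$ and $\Pi_1$. By Proposition~\ref{prop}, $\Pi_2(0,M^\circ)$ increases
by $2\phi(z)c_2(M^\circ)$, and so it vanishes by Lemma~\ref{lem:coef}. Hence
$\Pi_2(\delta,M)=O(b^3+\eta^2)$. The other bounds in the previous proof are
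unchanged, and the expansion follows. If $h\asymp b$, then $b^3=O(s_n)$, so the
coverage error is $O(\eta^2+N^{-2})$. \hfill$\Box$

\section{Proof of Theorem~\ref{th4}}

Choose a smooth, compactly supported function $\psi:\mathbb R\to[0,1]$ that
vanishes near $0$ and equals one for $u_0\le|u|\le1/u_0$. In RDD, set $\psi$ to
zero on the negative axis. By Lemma~\ref{lem:pop}(i), we can fix $u_0$ so small
that $h^{-1}E\{w(U)\psi(U)\}\ge1/2$ under $P_0$.

Let $P_s$ be obtained from $P_0$ by taking $m(x)=s\rho\,\psi(x/h)$. Then
$\theta=0$ for every $s$. If $c_1$ is small enough, then $P_s\in\cP$ for
$|s|\le s_0:=c_1N^{1/2}h^3$. Put
\[
W=\rho\sum_i\psi(U_i)Y_i,\qquad \mathcal J=\rho^2\sum_i\psi^2(U_i),
\]
and note that $E_0\mathcal J^2\le C$. The likelihood ratio of $P_s$ to $P_0$ is
$\exp(sW-s^2\mathcal J/2)$. Under $P_s$ and given the design, $W$ is normal with
mean $s\mathcal J$ and variance $\mathcal J$. Let $\pi(s)=P_s(0\in I)$.
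Differentiating under the expectation gives
\[
\pi''(0)=E_0[1\{0\in I\}(W^2-\mathcal J)],\qquad \sup_s|\pi^{(4)}(s)|\le C .
\]

Let $T=\wh\theta/(\sum\omega_i^2)^{1/2}$. Under $P_0$ and given the design,
$(T,W)$ is centered Gaussian and $T$ is standard normal. Their covariance is
\[
\varrho=\rho\sum\omega_i\psi(U_i)\Big/\Big(\sum\omega_i^2\Big)^{1/2}.
\]
By the law of large numbers and the choice of $\psi$, we have $\varrho\ge c$ with
probability tending to one. Moreover,
$E_0(W^2-\mathcal J\mid T,X_1,\dots,X_n)=\varrho^2(T^2-1)$.

Since $E_0(W^2-\mathcal J)^2\le C$, the Cauchy--Schwarz inequality and the
definition of $\mathcal I$ allow us to replace $1\{0\in I\}$ by $1\{|T|\le z\}$ in
$\pi''(0)$ at a cost $o(1)$. Hence
\[
\pi''(0)=-2z\phi(z)E_0\varrho^2+o(1)\le-c
\]
for large $n$, where $c$ depends neither on $I$ nor on $c_1$. By
Condition~\ref{c3}, $s_0\le Cc_1$. For small $c_1$, Taylor's theorem therefore
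gives
\[
4\,\mathrm{CE}(I)\ge|\pi(s_0)+\pi(-s_0)-2\pi(0)|\ge cs_0^2-Cs_0^4
\ge\tfrac12cc_1^2\,nh^7 .
\]
This completes the proof. \hfill$\Box$

\end{document}
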